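\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frH}{\mathfrak{H}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
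\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calP}{\mathscr{P}}
\newcommand{\Br}{\mathfrak{Br}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\cox}{\mathrm{cox}}
\newcommand{\cl}{\mathrm{cl}}
\DeclareMathOperator{\Tr}{Tr}

\title{Coxeter links and logarithmic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oblomkov and Rozansky expressed the triply graded homology of a Coxeter link
through a Koszul complex on the flag Hilbert scheme of the plane. We give a short
proof of their theorem for all Coxeter links. The matrix factorization of a
quasi-Coxeter braid is built from the logarithmic tangent bundle of a Schubert
variety, and its closure is found by simplifying one Koszul factorization in two ways.
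\end{abstract}

\maketitle

\section{Introduction}

Jones's formula \cite{Jones} for the HOMFLYPT polynomial of the torus knot
\(T_{1+kn,n}\) can be read as an Euler characteristic on the Hilbert scheme of points
in \(\CC^2\). After the polynomial was categorified \cite{KR}, a similar description
was predicted for the homology \cite{ORS,GNR}. Oblomkov and Rozansky constructed a
triply graded link homology out of coherent sheaves \cite{OR16}, computed it for
Coxeter links \cite{OR}, and later identified it with Khovanov--Rozansky homology
\cite{OR20}. This note gives a simpler proof of their computation.

Let \(V=\CC^n\), \(G=\mathrm{GL}(V)\) and \(\frg=\mathrm{End}(V)\). Let \(B\subset G\)
and \(\frb\subset\frg\) consist of the upper triangular matrices, and \(\frn\) of the
strictly upper triangular ones. The free flag Hilbert scheme is
\[
\Hilb^{free}_{1,n}=\{(X,Y,v)\in\frb\times\frn\times V:\ \CC\langle X,Y\rangle v=V\}/B .
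\]
The equation \([X,Y]=0\) cuts out the flag Hilbert scheme \(\Hilb_{1,n}\). The
\(B\)-module \(V^*\) gives a vector bundle \(\calB\), the \(i\)-th diagonal character
of \(B\) gives a line bundle \(\calL_i\), and we put \(L=\det\calB^\vee\). A
two-dimensional torus \(T_{sc}\) scales the matrices, with \(\deg X=q^2\) and
\(\deg Y=t^2/q^2\). All differentials, including those that compute cohomology, are
given degree \(t\).

For \(S\subset\{1,\dots,n-1\}\) consider the \(B\)-modules
\[
\frb_S=\{X\in\frb:\ x_{ii}=x_{i+1,i+1}\text{ for }i\notin S\},\qquad
\frn_S=\{Y\in\frn:\ y_{i,i+1}=0\text{ for }i\notin S\}.
\]
We have \([\frb_S,\frn]\subset\frn_S\), so contraction with the commutator defines a
Koszul complex
\[
K_S=\bigl(\Lambda^\bullet\frn_S^*\otimes\calO_{\frb_S\times\frn},\ \iota_{[X,Y]}\bigr).
\]
Its descent to \(\Hilb^{free}_{1,n}\) is the virtual structure sheaf
\([\calO_{Z^S_{1,n}}]^{vir}\) of \cite[\S4.2, \S5.2]{OR}. The cohomology sheaves of
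this complex are supported on \(\Hilb_{1,n}\). We drop \(S\) from the notation when it
is empty.

Write \(\calP\) for the Poincar\'e series of the homology of \cite{OR16}. As in
\cite{OR}, the overall monomial that normalizes it is suppressed.

\begin{theorem}[Oblomkov--Rozansky]\label{thm:torus}
For all positive \(n\) and \(k\),
\[
\calP(T_{1+kn,n})=\sum_{m=0}^n a^m\dim_{q,t}
\mathrm{H}^*\bigl(\Hilb^{free}_{1,n},\,[\calO_{Z_{1,n}}]^{vir}\otimes L^k\otimes\Lambda^m\calB\bigr).
\]
\end{theorem}

This is a special case of their theorem on Coxeter links. In the braid group \(\Br_n\)
put
\[
\cox_S=\prod_{i\notin S}\sigma_i,\qquad
\delta_i=\sigma_i\cdots\sigma_{n-2}\,\sigma_{n-1}^2\,\sigma_{n-2}\cdots\sigma_i,\qquad
\delta^{\vec k}=\prod_{i=1}^{n-1}\delta_i^{k_i}.
\]
In \(\cox_S\) the indices increase from left to right; any other order gives the same
links (Remark~\ref{rem:order}). Let \(\calL^{\vec k}=\bigotimes_i\calL_i^{k_i}\), and
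let \(L(\beta)\) be the closure of a braid \(\beta\).

\begin{theorem}[Oblomkov--Rozansky]\label{thm:cox}
For all \(S\subset\{1,\dots,n-1\}\) and \(\vec k\in\ZZ^{n-1}\),
\[
\calP\bigl(L(\cox_S\cdot\delta^{\vec k})\bigr)=\sum_{m=0}^n a^m\dim_{q,t}
\mathrm{H}^*\bigl(\Hilb^{free}_{1,n},\,[\calO_{Z^S_{1,n}}]^{vir}\otimes\calL^{\vec k}\otimes\Lambda^m\calB\bigr).
\]
\end{theorem}

The proof in \cite{OR} presents the matrix factorization of \(\cox_S\) by
determinantal equations. Each new crossing requires computing a correction
differential, contracting a Chevalley--Eilenberg complex, and recognizing the surviving
arrow through identities between minors.

We use logarithmic vector fields instead. The equation that defines a crossing says
that \(X\) vanishes as a logarithmic vector field on \(\PP^1\). Logarithmic tangent
bundles are compatible with fibre products, so the factorization of \(\cox_S\) follows
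from one exact sequence. After passing to Hessenberg matrices \(g\), the logarithmic
tangent bundle has two evident subbundles, \(g\frb\) and \(\frb\). Cancel one of them
and set \(g=1\): the first choice gives the closure of the braid, and the second gives
\(K_S\). Every map in this argument is equivariant, and all \(S\) are treated at once.

Several ingredients come from earlier work. The crossings are counterparts of the
kernels of Bezrukavnikov and Riche \cite{BR}, who also convolve them along reduced
words; see \cite{AK} for a version with matrix factorizations. Our logarithmic
presentation is suggested by the relation between such kernels and Hodge modules on the
flag variety, which in K-theory goes back to Tanisaki \cite{Ta}. No Hodge theory is
needed here. The substitution that makes the potential trilinear is used by Oblomkov and
Rozansky in their work on the Chern functor \cite{OR18}. The passage from
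\(\delta^{\vec k}\) to \(\calL^{\vec k}\) is their theorem \cite{OR17}, and we include
a proof. In the setting of Soergel bimodules, traces of Coxeter braids are studied in
\cite{GNR,GN}, and the homology of torus knots and of certain other Coxeter knots is
computed by recursion in \cite{Ho,Me,CGHM}.

Section~\ref{sec:mf} recalls the construction of \cite{OR16} and proves a cancellation
lemma. Section~\ref{sec:cox} computes the factorization of \(\cox_S\), and
Section~\ref{sec:link} completes the proof. Section~\ref{sec:ex} compares the outcome
with the explicit formulas of \cite{OR}.

\section{Matrix factorizations and braids}\label{sec:mf}

\subsection{Equivariant matrix factorizations}

Let \(Z\) be a smooth variety with an action of \(G\) or \(B\), and of \(T_{sc}\). Let
\(w\) be an invariant function of degree \(t^2\). A factorization of \(w\) is a
\(\ZZ/2\)-graded equivariant quasi-coherent sheaf with an odd equivariant endomorphism
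of degree \(t\) whose square is \(w\). We work in the derived category \(\MF(Z,w)\),
which is the homotopy category modulo totalizations of short exact sequences
\cite{BFK,AK}. For \(w=0\) its objects are two-periodic complexes. Isomorphisms are
written up to an overall shift of gradings.

Pull-back, push-forward and tensor product are derived, and they satisfy the projection
formula and flat base change \cite[\S5]{AK}. In \cite{OR16} these functors are computed
with Koszul and Chevalley--Eilenberg resolutions; see \cite{OR18} for the comparison of
the two languages. We shall not need the resolutions, because a derived functor can be
applied termwise to a factorization whose terms are acyclic for it. In particular:
\begin{itemize}
\item push-forward along an affine map is computed termwise;
\item push-forward from a smooth closed subvariety commutes with pull-back along a map
transversal to it;
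\item the tensor product of push-forwards from two transversal smooth subvarieties is
computed on their intersection.
\end{itemize}
Push-forwards along closed embeddings are omitted from the notation.

\subsection{Convolution and the braid generators}

We identify \(\frg^*\) with \(\frg\) by the trace form. For a complete flag
\(F\in\Fl\), let \(\frb_F\subset\frg\) be its stabilizer and \(\frn_F=\frb_F^\perp\).
Then \(T_F\Fl=\frg/\frb_F\) and \(T_F^*\Fl=\frn_F\). A \(G\)-equivariant object over
\(\Fl\) is the same thing as a \(B\)-equivariant object over the standard flag, and we
pass freely between the two. For instance, \(\calL_i=F_i/F_{i-1}\).

The braid group is realized in \(\MF(\calX,W)\), where
\[
\calX=\frg\times T^*\Fl\times T^*\Fl=\{(X;F,Y;F',Y')\},\qquad W=\Tr\bigl(X(Y'-Y)\bigr).
\]
The product is
\(\calF\star\calG=\pi_{13*}(\pi_{12}^*\calF\otimes\pi_{23}^*\calG)\), where
\(\pi_{jk}\) are the projections from \(\frg\times(T^*\Fl)^3\). For
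\(P\subset\Fl\times\Fl\) let \(\calX_P\subset\calX\) be its preimage.

Let \(\Delta\subset\Fl\times\Fl\) be the diagonal. It is a divisor in
\[
P_i=\{(F,F'):\ F_j=F'_j\text{ for }j\ne i\}.
\]
Over the standard flag \(F\), a point of \(P_i\) is a line
\(F'_i/F_{i-1}=\langle z_0e_i+z_1e_{i+1}\rangle\), and \(\Delta\) is given by
\(z_1=0\). Define \(Z_0\subset\calX_\Delta\) by the condition \(X\in\frb\), and
\(Z_i\subset\calX_{P_i}\) by
\begin{equation}\label{eq:f}
X\in\frb,\qquad f_i:=(x_{ii}-x_{i+1,i+1})z_0+x_{i,i+1}z_1=0 .
\end{equation}
On these subvarieties \(X\) preserves both flags, so \(W=0\). A line bundle on any of
them is therefore a factorization of \(W\) with zero differential. The unit and the
crossings are
\begin{equation}\label{eq:gen}
\calC_1=\calO_{Z_0}\otimes\omega^{-1},\qquad
\calC_{\sigma_i}=\calO_{Z_i}\otimes\omega^{-1}(-\Delta),\qquad
\calC_{\sigma_i^{-1}}=\calC_{\sigma_i}\otimes\calL_i^{-1}\otimes\calL'_{i+1}.
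\end{equation}
Here \(\omega\) is the canonical bundle of the first copy of \(\Fl\), and the prime
refers to the second copy. By \cite{OR16}, these assignments extend to
\(\beta\mapsto\calC_\beta\) with
\(\calC_{\beta\gamma}\cong\calC_\beta\star\calC_\gamma\) for all
\(\beta,\gamma\in\Br_n\).

\begin{remark}\label{rem:dict}
The paper \cite{OR} uses the reduced space \(\frb\times G\times\frn\). One passes from
it to \(\calX\) by the Kn\"orrer functor, which adjoins the free variable \(Y\) and
pushes forward from \(\{X\in\frb_F\}\). This functor is monoidal \cite[\S5]{OR16},
\cite[\S2]{OR17}. The crossing in \cite[\S2.7]{OR} is a Koszul resolution of the locus
\eqref{eq:f}, with \(F'=gF\) and \([z_0:z_1]=[g_{ii}:g_{i+1,i}]\).

Equations determine a Koszul factorization only up to a line bundle, and
\eqref{eq:gen} makes these line bundles explicit. They are normalized so that
\(\calC_1\) is the unit, the two crossings are mutually inverse, and on two strands the
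closure of \(\sigma_1\) is an untwisted structure sheaf, as in \cite[\S5.3]{OR}. They
are merely carried along in the proof of Theorem~\ref{thm:closure}: other line bundles
would twist its conclusion by a character of \(B\).
\end{remark}

\subsection{Koszul matrix factorizations}

Let \(E\) be an equivariant vector bundle on \(Z\), and let \(s\) and \(\alpha\) be
invariant homogeneous sections of \(E\) and \(E^*\). The Koszul factorization of
\(\alpha(s)\) is
\[
\K(E;s,\alpha)=\bigl(\Lambda^\bullet E,\ s\wedge{}+\iota_\alpha\bigr).
\]
The grading of \(E\) is shifted so that the differential has degree \(t\). The
following lemma is a coordinate-free form of the familiar exclusion of a variable.

\begin{lemma}\label{lem}
Let \(0\to E'\to E\to E''\to0\) be an exact sequence of equivariant vector bundles.
\begin{enumerate}
\item[(a)] If \(\alpha|_{E'}\) is a regular section of \(E'^*\) with zero locus \(Z'\),
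then
\[
\K(E;s,\alpha)\cong\K(E''|_{Z'};s,\alpha).
\]
\item[(b)] Suppose that \(s\) lies in \(E'\). Let \(\pi\) be the projection to \(Z\)
from the total space of \(E''^*\), and \(\eta\) the tautological linear form on
\(\pi^*E''\). Then
\[
\pi_*\K(\pi^*E;s,\alpha+\eta)\cong\K(E';s,\alpha).
\]
\item[(c)] If \(s\) is a regular section, then
\(\K(E;s,\alpha)\cong\calO_{\{s=0\}}\otimes\det E\).
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) take the projection \(\Lambda^\bullet E\to\Lambda^\bullet E''|_{Z'}\), and in
(b) the inclusion \(\Lambda^\bullet E'\to\pi_*\pi^*\Lambda^\bullet E\). Both maps are
equivariant and commute with wedging and with contraction. For the contraction alone
they are quasi-isomorphisms. Indeed, locally we may split \(E=E'\oplus E''\). The
factor being removed is then the Koszul complex of a regular sequence, namely
\(\alpha|_{E'}\) in (a) and \(\alpha|_{E''}+\eta\) in (b).

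So the cone is a bounded graded sheaf \(C\) with differential \(d+h\), where \(d\) has
degree \(-1\) and is exact, and \(h\) has degree \(1\). The subfactorizations
\(C_{>p}\oplus dC_{p+1}\) form a finite filtration of \(C\). Its successive quotients
\(C_p/dC_{p+1}\oplus dC_p\) are contracted by \(d^{-1}\). Hence the cone is zero in the
derived category.

For (c), the pairing into \(\det E\) identifies \(\K(E;s,\alpha)\) with
\(\K(E^*;\alpha,s)\otimes\det E\). Apply (a), taking all of \(E^*\) as the subbundle.
\end{proof}

Whenever we use (a) or (c), the section in question is a surjective linear function of
one of the matrix variables. It is therefore regular, with smooth zero locus.

\section{The Coxeter matrix factorization}\label{sec:cox}

Consider the variety
\[
P_S=\{(F,F'):\ F'_i\subset F_{i+1}\text{ for all }i<n,\quad F'_i=F_i\text{ for }i\in S\}.
\]
Given \(F\), we may choose \(F'_1,F'_2,\dots\) in turn. For \(i\notin S\) the space
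\(F'_i\) is any point of the projective line of subspaces between \(F'_{i-1}\) and
\(F_{i+1}\), and this line has the marked point \(F_i\). Thus \(P_S\) is a tower of
\(\PP^1\)-bundles over the first copy of \(\Fl\), and
\[
D_S=\bigcup_{i\notin S}\{F'_i=F_i\}
\]
is a \(G\)-stable divisor with simple normal crossings. Let \(\omega_S\) be the
relative canonical bundle of the tower. Let \(\calT_S=T_{P_S}(-\log D_S)\) be the
vector bundle whose sections are the vector fields tangent to \(D_S\).

The pull-back of \(\calT_S\) to \(\calX_{P_S}\) has a section \(\vec X\), the vector
field by which \(X\) acts. It also has a linear form
\[
\xi(u)=\Tr(Y'u_{F'})-\Tr(Yu_F),
\]
where \(u_F\) and \(u_{F'}\) are the images of \(u\) in \(T_F\Fl\) and \(T_{F'}\Fl\).
Clearly \(\xi(\vec X)=W\).

\begin{theorem}\label{thm:log}
For every \(S\) we have \(\calC_{\cox_S}\cong\K(\calT_S;\vec X,\xi)\otimes\omega_S\).
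\end{theorem}

\begin{proof}
Note that \(\det\calT_S\otimes\omega_S=\omega^{-1}(-D_S)\). For the trivial braid,
\(P_S=\Delta\) and \(\vec X=X\bmod\frb_F\), so the claim is Lemma~\ref{lem}(c).

For \(\cox_S=\sigma_i\) we have \((P_S,D_S)=(P_i,\Delta)\). Over the standard flag,
\(\calT_S\) is an extension of \(\frg/\frb\) by \(T_{\PP^1}(-\Delta)\). A matrix
\(X\in\frb\) acts on \(\PP^1\) by the following section of \(T_{\PP^1}\cong\calO(2)\):
\[
z_1\dot z_0-z_0\dot z_1=z_1(x_{ii}z_0+x_{i,i+1}z_1)-z_0\,x_{i+1,i+1}z_1=z_1f_i .
\]
As a section of \(T_{\PP^1}(-\Delta)\) this is \(f_i\). So \(X\mapsto\vec X\) maps
\(\frg\) onto every fibre of \(\calT_S\), the zero locus of \(\vec X\) is \(Z_i\), and
Lemma~\ref{lem}(c) applies again.

In general, let \(i\) be the largest index outside \(S\) and let \(S'=S\cup\{i\}\), so
that \(\cox_S=\cox_{S'}\sigma_i\). Forgetting the middle flag gives an isomorphism
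\[
P_{S'}\times_{\Fl}P_i\longrightarrow P_S,\qquad (F,F'',F')\mapsto(F,F'),
\]
because \(F''\) is recovered from \(F'\) by replacing \(F'_i\) with \(F_i\). Under this
isomorphism \(D_S\) is the union of the preimages of \(D_{S'}\) and \(\Delta\), and
\(\omega_S\) is the product of the two relative canonical bundles. Both factors map
equivariantly to the homogeneous space \(\Fl\), so together with their divisors they
are locally trivial over it. Writing \(\calT_i=T_{P_i}(-\log\Delta)\), we obtain an
exact sequence
\[
0\longrightarrow\calT_S\longrightarrow\calT_{S'}\oplus\calT_i
\xrightarrow{\ (u,u')\mapsto u_{F''}-u'_{F''}\ }T_{F''}\Fl\longrightarrow0 .
\]

The subvarieties \(P_{S'}\times\Fl\) and \(\Fl\times P_i\) of \(\Fl^3\) are
transversal. By induction, \(\pi_{12}^*\calC_{\cox_{S'}}\otimes\pi_{23}^*\calC_{\sigma_i}\)
is therefore \(\omega_S\) times a Koszul factorization for the middle term of the
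sequence. Its section is \(\vec X\in\calT_S\), and its linear form is
\[
\Tr(Y'u'_{F'})-\Tr(Yu_F)+\Tr\bigl(Y''(u_{F''}-u'_{F''})\bigr).
\]
On the support, \(\pi_{13}\) just forgets \(Y''\in T^*_{F''}\Fl\), and the last summand
is the tautological form. Lemma~\ref{lem}(b) gives the result.
\end{proof}

\section{Computation of the link homology}\label{sec:link}

\subsection{The closure of a braid}

The potential \(W\) vanishes on the diagonal \(\frg\times T^*\Fl\subset\calX\). So the
pull-back of \(\calF\in\MF(\calX,W)\) to the diagonal is a \(B\)-equivariant
two-periodic complex on \(\frg\times\frn\). Let \(\cl(\calF)\) be its push-forward to
\(\frg\times\frg\).

Let \(U\subset\frg\times\frg\times V\) be the open set on which
\(\CC\langle X,Y\rangle v=V\). For a \(B\)-equivariant two-periodic complex \(\calA\)
on \(\frg\times\frg\), consider the equivariant hypercohomology
\[
\HH^m(\calA)=\mathrm{H}^*_B\bigl(U,\ \calA\otimes\Lambda^mV^*\bigr).
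\]
If \(\calA\) is pushed forward from \(\frb\times\frn\), this is
\(\mathrm{H}^*(\Hilb^{free}_{1,n},\calA\otimes\Lambda^m\calB)\).

The diagonal is transversal to \(\{X\in\frb_F\}\). By Remark~\ref{rem:dict},
\(\cl(\calC_\beta)\) is therefore the push-forward of the restriction to \(g=1\) of the
reduced factorization of \(\beta\). That restriction defines the complex
\(\mathbb S_\beta\) of \cite[\S4.1]{OR}. Hence the link invariant of \cite{OR16} is
\begin{equation}\label{eq:def}
\calP(L(\beta))=\sum_m a^m\dim_{q,t}\HH^m(\cl(\calC_\beta)).
\end{equation}

\subsection{The Koszul complex of a Coxeter link}

\begin{theorem}\label{thm:closure}
There is a \(B\times T_{sc}\)-equivariant isomorphism
\(\cl(\calC_{\cox_S})\cong K_S\) on \(\frg\times\frg\).
\end{theorem}

\begin{proof}
Let \(G\) act on itself by conjugation. The map
\[
\rho:\Fl\times G\to\Fl\times\Fl,\qquad(F,g)\mapsto(F,gF)
\]
is smooth and equivariant. Let \(E\) be the logarithmic tangent bundle of the pair
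\((\rho^{-1}P_S,\rho^{-1}D_S)\).

Over the standard flag, \(\rho^{-1}P_S\) is the set \(H=G\cap\frH\) of invertible
matrices in the Hessenberg space
\[
\frH=\frn_S^\perp=\{g:\ g_{jl}=0\text{ for }j>l+1,\quad g_{i+1,i}=0\text{ for }i\in S\},
\]
and the divisor is \(\prod_{i\notin S}g_{i+1,i}=0\). Thus \(E|_H\) is an extension of
\(\frg/\frb\) by the bundle with basis
\begin{equation}\label{eq:basis}
\frac{\partial}{\partial g_{jl}}\quad(j\le l),\qquad\qquad
g_{i+1,i}\frac{\partial}{\partial g_{i+1,i}}\quad(i\notin S).
\end{equation}

Consider the space \(\calY=\Fl\times\frg\times G\times\frg=\{(F,X,g,Y)\}\) with the
potential
\[
w=\Tr(Y[X,g])=\Tr(g[Y,X]).
\]
On the part of \(\calY\) over \(\rho^{-1}P_S\) we have the factorization
\[
\calM=\K\bigl(E;\ \vec X,\ \Tr(Y\,dg)\bigr)\otimes\rho^*\omega_S ,
\]
which we regard as an object of \(\MF(\calY,w)\). We compute its derived restriction
\(\calM|_{g=1}\) in two ways.

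\smallskip
\emph{Cancelling \(g\frb\).} The tangent spaces \(g\frb_F\) to the fibres of \(\rho\)
form a subbundle of \(E\) with quotient \(\rho^*\calT_S\). The form \(\Tr(Y\,dg)\)
vanishes on \(g\frb_F\) exactly when \(Yg\in\frn_F\). This condition defines a
subvariety \(\calN\subset\calY\), which is a vector bundle over \(\Fl\times G\) and has
a map
\[
\psi:\calN\to\calX,\qquad (F,X,g,Y)\mapsto(X;\ F,\,Yg;\ gF,\,gY).
\]
The differential of \(\rho\) sends \((u,\dot g)\) to \((u,(\dot g+gu)g^{-1})\). The
value of \(\psi^*\xi\) on this vector is
\[
\Tr\bigl(gY(\dot g+gu)g^{-1}\bigr)-\Tr(Ygu)=\Tr(Y\dot g).
\]
Since \(\calN\to\Fl\times\Fl\) is smooth, \(\psi\) is transversal to \(\calX_{P_S}\).
So Lemma~\ref{lem}(a) and Theorem~\ref{thm:log} show that \(\calM\) is the push-forward
of \(\psi^*\calC_{\cox_S}\) from \(\calN\). Now \(\calN\) is transversal to
\(\{g=1\}\), and on their intersection \(\psi\) is the diagonal embedding of
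\(\frg\times T^*\Fl\). Therefore
\begin{equation}\label{eq:first}
\calM|_{g=1}\cong\cl(\calC_{\cox_S}).
\end{equation}

\smallskip
\emph{Cancelling \(\frb\).} Work over the standard flag. The constant vector fields in
\eqref{eq:basis} span a \(B\)-stable subbundle \(\frb\subset E\). The form
\(\Tr(Y\,dg)\) vanishes on it exactly when \(Y\in\frn\). For \(X\in\frb\) and
\(g\in\frH\) we have
\[
[X,g]_{i+1,i}=(x_{i+1,i+1}-x_{ii})\,g_{i+1,i},
\]
so the coefficients of \(\vec X\) on the remaining fields in \eqref{eq:basis} are
\(x_{i+1,i+1}-x_{ii}\). It follows that \(X\mapsto\vec X\) maps \(\frg\) onto every
fibre of \(E/\frb\), with kernel \(\frb_S\). Parts (a) and (c) of Lemma~\ref{lem} give
\[
\calM\cong\calO_{\frb_S\times H\times\frn}\otimes\det(\frg/\frb_S)\otimes\rho^*\omega_S .
\]

On \(\frb_S\times G\times\frn\) the commutator \([Y,X]\) lies in
\(\frn_S=(\frg/\frH)^*\), and the section \(g\bmod\frH\) cuts out
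\(\frb_S\times H\times\frn\). Using Lemma~\ref{lem}(c) once more, we get
\[
\calM\cong\K\bigl(\frg/\frH;\ g,\ [Y,X]\bigr)\otimes\det(\frH/\frb_S)\otimes\rho^*\omega_S .
\]
The right side is locally free on \(\frb_S\times G\times\frn\), which is transversal to
\(\{g=1\}\). So we may restrict by substituting \(g=1\). Since \(1\in\frH\), the Koszul
factorization becomes \(\K(\frn_S^*;0,[Y,X])\cong K_S\). The fibre of
\(\rho^*\omega_S\) at \(g=1\) is \(\det(\frH/\frb)^{-1}\), so the line bundle becomes
\(\det(\frb/\frb_S)\), on which \(B\) acts trivially. Hence \(\calM|_{g=1}\cong K_S\),
and comparison with \eqref{eq:first} proves the theorem.
\end{proof}

\subsection{Jucys--Murphy elements}

\begin{proposition}[\cite{OR17}]\label{prop:JM}
For all \(\beta\in\Br_n\), \(\vec k\in\ZZ^{n-1}\) and \(m\),
\[
\HH^m\bigl(\cl(\calC_{\beta\delta^{\vec k}})\bigr)\cong
\HH^m\bigl(\cl(\calC_\beta)\otimes\calL^{\vec k}\bigr).
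\]
\end{proposition}

\begin{proof}
Convolution with \(\calJ_i=\calC_1\otimes\calL_i\) is the twist by \(\calL_i\). The
last formula in \eqref{eq:gen} says that
\(\calJ_i\cong\calC_{\sigma_i}\star\calJ_{i+1}\star\calC_{\sigma_i}\). Hence
\(\calJ_i^{\pm1}\) is obtained by inserting \(\calJ_n^{\pm1}\) in the middle of the
word for \(\delta_i^{\pm1}\). It is thus enough to show that \(\calF\star\calG\) and
\(\calF\star\calJ_n\star\calG\) have the same \(\HH^m\circ\cl\), for any \(\calF\) and
\(\calG\). We may take \(\calF\) and \(\calG\) locally free.

Let \(\calG^t\) be \(\calG\) with the two copies of \(T^*\Fl\) interchanged. By base
change, the two spaces are the equivariant hypercohomology of the complex
\(\calF\otimes\calG^t\otimes\Lambda^mV^*\) and of its twist by
\(\calL'_n=V/F'_{n-1}\). Both are taken over the open subset of \(\calX\times V\) where
\((X,Y,v)\in U\).

The partial derivatives of \(W\) act on \(\calF\) by locally null-homotopic maps, as
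one sees by differentiating \(d^2=W\). So both complexes are exact away from the
critical locus of \(W\). At a critical point \(Y=Y'\) and \(X\in\frb_{F'}\). There
\(F'_{n-1}\) is stable under \(X\) and \(Y\), so it does not contain \(v\).
Multiplication by the section \(v\) of \(\calL'_n\) is therefore a quasi-isomorphism
between the two complexes.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:torus} and~\ref{thm:cox}}

Proposition~\ref{prop:JM} and Theorem~\ref{thm:closure} give
\[
\HH^m\bigl(\cl(\calC_{\cox_S\delta^{\vec k}})\bigr)\cong\HH^m(K_S\otimes\calL^{\vec k})
=\mathrm{H}^*\bigl(\Hilb^{free}_{1,n},\,[\calO_{Z^S_{1,n}}]^{vir}\otimes\calL^{\vec k}\otimes\Lambda^m\calB\bigr).
\]
By \eqref{eq:def}, this proves Theorem~\ref{thm:cox}.

Now take \(S=\emptyset\) and \(\vec k=(k,\dots,k)\). The product
\(\delta_1\cdots\delta_{n-1}\) is the full twist \((\sigma_1\cdots\sigma_{n-1})^n\), so
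the closure of \(\cox_\emptyset\delta^{\vec k}\) is \(T_{1+kn,n}\). The cyclic vector
trivializes \(\calL_n\), so \(\calL^{\vec k}\cong L^k\). This proves
Theorem~\ref{thm:torus}.\qed

\begin{remark}\label{rem:order}
The order of the factors in \(\cox_S\) does not affect the link. For \(0\le i<n\), let
\(\phi_i=\delta_{i+1}\cdots\delta_{n-1}\) be the full twist on the last \(n-i\)
strands. It commutes with \(\sigma_j\) for \(j\ne i\). Write
\(\delta^{\vec k}=\prod\phi_i^{m_i}\) and put \(\tau_i=\sigma_i\phi_i^{m_i}\). For any
order, the braid is the product of the \(\tau_i\), \(i\notin S\), in that order, times
a fixed element that commutes with all of them. Since \(\tau_i\tau_j=\tau_j\tau_i\) for
\(|i-j|>1\), all these products are conjugate, by the usual argument for Coxeter
elements \cite[\S3.16]{Hu}.
\end{remark}

\section{Explicit formulas}\label{sec:ex}

Nothing in this section is needed for the proofs above.

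\subsection{Two strands}

For \(n=2\) and \(S=\emptyset\) we have \(\frn_S=0\). So \(K_S\) is the structure sheaf
of the locus \(x_{11}=x_{22}\), which in \(\Hilb^{free}_{1,2}\) is \(\CC\times\PP^1\).
On this locus \(\calL_1=\calO(1)\) and \(\calB=\calO\oplus\calO(-1)\). After removing
the homology of the unknot as a tensor factor, the homology of \(T_{1+2k,2}\) is
\[
\mathrm{H}^*(\PP^1,\calO(k))\oplus a\,\mathrm{H}^*(\PP^1,\calO(k-1)),
\]
in agreement with \cite[\S5.3]{OR}.

\subsection{The determinantal equations}

Let \(S=\emptyset\), \(g\in H\) and \(A=g^{-1}(X-x_{11})\). The section \(\vec X\) of
\(\calT_S\) vanishes at \((F,gF)\) exactly when the corresponding vector of \(E\) lies
in \(g\frb\). In the basis \eqref{eq:basis} this reads
\[
gA\in\frb,\qquad Ag\in\frb,\qquad (Ag)_{ii}=(gA)_{i+1,i+1}\quad(i<n).
\]
These conditions hold if \(A\in\frn\). Conversely, they give \(AF_1=0\), and
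\(AF_i\subset F_{i-1}\) implies \(AF_{i+1}\subset F_i\). Indeed, if \(g_{i+1,i}\ne0\),
then \(F_{i+1}=F_i+gF_i\). If \(g_{i+1,i}=0\), then \(gF_i=F_i\) and
\((gA)_{i+1,i+1}=(Ag)_{ii}=0\).

So the kernel of \(X\mapsto\vec X\) is \(\CC\oplus g\frn\), and counting dimensions
shows that this map is onto. By Theorem~\ref{thm:log} and Lemma~\ref{lem}(c),
\(\calC_{\cox_\emptyset}\) is a line bundle on the locus where \(g\) is Hessenberg and
each column of \(X-x_{11}\) lies in the span of the preceding columns of \(g\). This is
the locus defined by the determinants of \cite[\S3]{OR}.

\end{document}
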